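\documentclass{article}

\usepackage{a4}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ONF}{\Omega_{NF}}
\newcommand{\Mone}{\mathcal{M}^1}

\newenvironment{proof}[1][Proof]{{\flushleft \em #1: }}{\hfill $\square$ \vspace{4mm}}

\begin{document}

\title{A short proof of the genericity of ergodic measures\\ on nonpositively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coud\`ene and Schapira proved that, for the geodesic flow of a complete
nonpositively curved manifold, a generic invariant probability measure on the
set of nonwandering vectors that bound no flat strip is ergodic and fully
supported, provided this set contains three periodic orbits and is open in the
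nonwandering set. We give a short, self-contained proof. The periodic orbit
approximating a given measure is obtained in one step, as a shortest closed
polygon with vertices in prescribed small balls. No stable manifold, local
product structure or fixed point theorem is used.

A further short argument shows that the openness assumption can be dropped.
\end{abstract}


\section{Introduction}

On a compact negatively curved manifold, a typical invariant probability
measure of the geodesic flow is ergodic and has full support. This is a theorem
of K.~Sigmund \cite{Si}. Y.~Coud\`ene and B.~Schapira extended it to the
nonwandering set of a complete negatively curved manifold \cite{CS10}, and
found that a flat cylinder can make it fail in nonpositive curvature
\cite{CS11}. They then showed that it remains true away from flat strips.

\medskip

Throughout, $M$ is a connected, complete Riemannian manifold of nonpositive
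curvature. A \emph{flat strip} is a totally geodesic isometric copy of
$[0,r]\times\R$, $r>0$, in its universal cover. We write
$\Omega\subset T^1M$ for the nonwandering set of the geodesic flow, and $\ONF$
for the set of vectors of $\Omega$ whose lifted geodesics bound no flat strip.
The space $\Mone(\ONF)$ of invariant Borel probability measures on $\ONF$
carries the weak topology. Our purpose is to give a simpler proof of the main
theorem of \cite{CS14}.

\begin{theo}[Coud\`ene--Schapira]\label{main}
Suppose that $\ONF$ contains at least three periodic orbits and is open in
$\Omega$. Then the ergodic measures with full support in $\ONF$ form a dense
$G_\delta$ subset of $\Mone(\ONF)$.
\end{theo}

The difficulty is to approximate an arbitrary invariant measure by the Dirac
measure of a periodic orbit. In \cite{CS14} this is done in two stages. Ergodic
measures are handled by a closing lemma, which comes from a fixed point theorem
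on the boundary at infinity. Convex combinations are handled by gluing orbits
one after another with a local product structure. That structure is not known
to hold on $\ONF$, so one passes to an auxiliary set where horospheres are
strong stable manifolds, proves that it contains the recurrent vectors, and
checks that the glued orbits are nonwandering. K.~Gelfert and D.~Kwietniak
\cite{GK} gave an axiomatic form of the two stages. The recent extension by
P.~Mella \cite{Me} to a larger set of vectors follows the same scheme and
relies on the lemmas of \cite{CS14}.

\medskip

We replace both closing and gluing by one observation. Consider a periodic
sequence of disjoint closed balls $B_i$ such that every geodesic segment from
$B_{i-1}$ to $B_{i+1}$ meets $B_i$. \emph{A shortest periodic polygon with one
vertex in each ball is a geodesic}, since any corner could be cut without
leaving its ball. This closes up any number of pieces of orbits at once, with
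an error that does not depend on their number. The pieces need not lie in
$\Omega$, and we take them directly from Birkhoff's ergodic theorem. Stable
manifolds, the auxiliary set, the product structure, the fixed point theorem
and the ergodic decomposition all disappear from the proof.

The observation also applies to nonperiodic sequences of balls. This gives the
following complement, which to our knowledge is new. A surface on which $\ONF$
is not open in $\Omega$ is described in \cite{CS14}.

\begin{theo}\label{general}
Theorem \ref{main} holds without the assumption that $\ONF$ is open in
$\Omega$.
\end{theo}

Several ingredients are classical. Shortening broken geodesics goes back to
G.~D.~Birkhoff \cite{Bir}, and minimizing the length of a polygon is the usual
way to find a periodic billiard trajectory with a given itinerary among convex
obstacles, see \cite{Ik}. Lemmas \ref{gate} and \ref{northsouth} are versions of
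lemmas III.3.1 and III.3.3 in W.~Ballmann's book \cite{Ba}; these are quoted
in \cite{CS14}, and we prove what we need of them. Lemma \ref{connect} uses
P.~Eberlein's duality of points at infinity \cite{Eb}. Repeating loops to
prescribe weights, and the final Baire argument, are as in
\cite{Pa,Si,CS10,CS14}.

\medskip

Section \ref{background} lists the textbook facts that we use. Theorem
\ref{main} is proved in section \ref{density}. Section \ref{notopen}, which is
not needed for it, contains the proof of theorem \ref{general}.


\section{The geodesic flow in nonpositive curvature}\label{background}

Let $X$ be the universal cover of $M$, $\Gamma$ the deck group, and
$\overline X=X\cup\partial X$ the compactification of $X$ by its boundary at
infinity. The geodesic flow is denoted by $g_t$. Geodesics have unit speed. A
vector $v\in T^1X$ defines a geodesic $c_v$ with endpoints
$v^\pm=c_v(\pm\infty)$. We write $[x,y]$ for the segment from $x$ to $y$ and
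$B(x,r)$ for a closed ball. The following facts can be found in \cite{BH},
II.2.2, II.2.13, II.9.3 and II.8 respectively.

\begin{itemize}
\item[(F1)] For geodesics $c,c'$ of $X$, the function $t\mapsto d(c(t),c'(t))$
is convex.
\item[(F2)] Two geodesics of $X$ with the same endpoints either have the same
image or bound a flat strip.
\item[(F3)] In a triangle with vertices $x,y\in X$ and $\xi\in\partial X$, the
angles at $x$ and $y$ have sum at most $\pi$. If they are nonzero with sum
$\pi$, the convex hull of the triangle is isometric to a euclidean region
bounded by a segment and two parallel rays.
\item[(F4)] For $x\in X$, a sequence $y_n\in X$ tends to $\xi\in\partial X$ if
and only if $d(x,y_n)\to\infty$ and the direction of $y_n$ seen from $x$ tends
to that of $\xi$. If $u_n\to u$ in $T^1X$, $t_n\to+\infty$, and
$d(y_n,c_{u_n}(\pm t_n))$ is bounded, then $y_n\to u^\pm$.
\end{itemize}

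On $T^1X$ we use the distance
$d(u,w)=\max_{0\le t\le1}d(c_u(t),c_w(t))$, and on $T^1M$ the least distance
between lifts. They induce the usual topologies.

A \emph{test function} is a map $f:T^1M\to\R^m$ that is $1$-Lipschitz and
bounded by $1$, for the maximum norm. Bounded Lipschitz functions define the
weak topology, so the sets $\{\nu:\ |\int f\,d\nu-\int f\,d\mu|<\eps\}$, with
$f$ a test function, form a basis of neighbourhoods of $\mu$ in $\Mone(\ONF)$.
If $\ONF$ is a $G_\delta$ subset of the closed set $\Omega$, for instance an
open one, then it is a Polish space, and so is $\Mone(\ONF)$. See \cite{Bil}
for these facts. Time averages are denoted by
$$A_tf(v)=\frac1t\int_0^tf(g_sv)\,ds .$$
The \emph{Dirac measure} of a periodic orbit is the invariant probability
measure that it carries. Theorem \ref{main} will be deduced from the next
statement.

\begin{prop}\label{key}
Under the assumptions of theorem \ref{main}, let $O\subset T^1M$ be an open set
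meeting $\ONF$. The Dirac measures of the periodic orbits that lie in $\ONF$
and meet $O$ are dense in $\Mone(\ONF)$.
\end{prop}


\section{Approximation by Dirac measures on $\ONF$}\label{density}

\subsection{A closing lemma for chains}

\begin{lem}\label{gate}
Let $v\in T^1X$ bound no flat strip, let $x$ be its base point, and let
$\eps>0$. There are neighbourhoods $U^\pm$ of $v^\pm$ in $\overline X$ such
that every segment from $U^-\cap X$ to $U^+\cap X$ meets $B(x,\eps)$.
\end{lem}

\begin{proof}
The truncated cones
$$C_n^\pm=\{c_u(t):\ u\in T^1_xX,\ \angle(u,\pm v)<1/n,\ t>n\}$$
are connected, and are the traces on $X$ of bases of neighbourhoods of $v^\pm$.
The function $(y,z)\mapsto d(x,[y,z])$ is continuous on $C_n^-\times C_n^+$ and
vanishes at $(c_v(-2n),c_v(2n))$. If the lemma fails, then for every $n$ it
takes a value greater than $\eps$, so it equals $\eps$ at some $(y_n,z_n)$.

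Let $w_n$ be the unit vector tangent to $[y_n,z_n]$ at its point nearest to
$x$. A subsequence of $(w_n)$ converges to a vector $w$. The geodesic $c_w$ is
at distance $\eps$ from $x$, and $w^\pm=v^\pm$ by (F4). By (F2), $c_v$ bounds a
flat strip, a contradiction.
\end{proof}

\begin{defin}
Let $v,w\in T^1M$. A \emph{$\delta$-link} from $v$ to $w$ is a pair
$(u,t)\in T^1M\times\R$ with
$$t\ge1/\delta,\qquad d(u,v)<\delta,\qquad d(g_tu,w)<\delta .$$
A \emph{closed $\delta$-chain} with vertices $v_0,\dots,v_k=v_0$, where
$k\ge2$, is a sequence of $\delta$-links $(u_i,t_i)$ from $v_i$ to $v_{i+1}$,
$0\le i<k$. Its \emph{length} is $T=\sum t_i$, and the \emph{average} of a
function $f$ on it is $\frac1T\sum t_i\,A_{t_i}f(u_i)$.
\end{defin}

\begin{lem}[Closing lemma]\label{closing}
Let $V\subset T^1M$ be a finite set of vectors that bound no flat strip, and
let $0<\eps<1/4$. There is $\delta>0$ with the following property. For every
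closed $\delta$-chain with vertices in $V$, there is a periodic orbit passing
within $7\eps$ of each vertex, such that the averages of any test function on
the orbit and on the chain differ by at most $10\eps$.
\end{lem}

\begin{proof}
Choose neighbourhoods $U^\pm(\tilde v)$ by lemma \ref{gate} for one lift
$\tilde v$ of each $v\in V$, and transport them by $\Gamma$ to the other lifts.
By (F4) and the finiteness of $V$, there is $\delta\in(0,\eps]$ such that, for
all these lifts,
\begin{equation}\label{cones}
d(u,\tilde v)<\delta\ \hbox{ and }\ t\ge1/\delta
\quad\Longrightarrow\quad B(c_u(\pm t),1)\subset U^\pm(\tilde v).
\end{equation}

Given a closed $\delta$-chain, choose successively lifts
$\tilde v_0,\tilde u_0,\tilde v_1,\dots,\tilde v_k$ with
$d(\tilde u_i,\tilde v_i)<\delta$ and
$d(g_{t_i}\tilde u_i,\tilde v_{i+1})<\delta$. Then
$\tilde v_k=\gamma\tilde v_0$ for some $\gamma\in\Gamma$. Extend the sequences
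to $i\in\Z$ by $\tilde v_{i+k}=\gamma\tilde v_i$,
$\tilde u_{i+k}=\gamma\tilde u_i$, $t_{i+k}=t_i$. Let $x_i$ be the base point
of $\tilde v_i$, and $B_i=B(x_i,\eps)$. Consecutive balls are disjoint since
$t_i>4$. Applying (\ref{cones}) to $\tilde u_i$ and to
$g_{t_{i-1}}\tilde u_{i-1}$ gives $B_{i\pm1}\subset U^\pm(\tilde v_i)$. Hence
\begin{equation}\label{meets}
\hbox{every segment from $B_{i-1}$ to $B_{i+1}$ meets $B_i$.}
\end{equation}

Among the sequences $y_i\in B_i$ with $y_{i+k}=\gamma y_i$, choose by
compactness one that minimizes $\sum_{i=0}^{k-1}d(y_i,y_{i+1})$. Then
$y_i\in[y_{i-1},y_{i+1}]$ for all $i$. Otherwise, by (\ref{meets}), we could
move $y_i$ to a point of $B_i\cap[y_{i-1},y_{i+1}]$, and its translates
$y_{i+nk}$ accordingly. The points $y_{i\pm1}$ would not move, because
$k\ge2$, and the sum would strictly decrease. So the $y_i$ lie in order on one
geodesic. It is translated by $\gamma$, and therefore defines a periodic orbit
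in $T^1M$.

It remains to compare this orbit with the chain. Let $s_i$ be the length of
$[y_i,y_{i+1}]$, $\tilde w_i$ its initial vector, and $w_i$ the projection of
$\tilde w_i$ to $T^1M$. The endpoints of this segment are within $2\eps$ of
$c_{\tilde u_i}(0)$ and $c_{\tilde u_i}(t_i)$. Thus $|s_i-t_i|\le4\eps$, and
(F1) gives $d(c_{\tilde w_i}(s),c_{\tilde u_i}(s))\le6\eps$ for
$0\le s\le t_i$. It follows that $d(g_sw_i,g_su_i)\le6\eps$ for
$0\le s\le t_i-1$. As $4\eps<1\le\eps t_i$, we get for every test function $f$
\begin{equation}\label{estimates}
\begin{gathered}
d(w_i,v_i)\le7\eps,\qquad |s_i-t_i|\le\eps t_i,\\
|s_iA_{s_i}f(w_i)-t_iA_{t_i}f(u_i)|\le6\eps t_i+2+4\eps\le9\eps t_i .
\end{gathered}
\end{equation}
Sum over $0\le i<k$. If $T$ is the length of the chain, the total integrals of
$f$ differ by at most $9\eps T$ and the total lengths by at most $\eps T$.
Since $|f|\le1$, the averages differ by at most $10\eps$.
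\end{proof}


\subsection{Links between nonwandering vectors}

We now join every nonwandering vector to one fixed periodic vector. This is
where three periodic orbits are needed.

\begin{lem}\label{northsouth}
Let $c$ be a geodesic of $X$ that bounds no flat strip, and let $a\in\Gamma$
satisfy $a\,c(t)=c(t+\ell)$ for all $t$, with $\ell>0$. Then
$a^n\xi\to c(+\infty)$ as $n\to+\infty$, for every $\xi\in\partial X$ other
than $c(-\infty)$.
\end{lem}

\begin{proof}
Let $\theta_\xi(t)$ be the angle at $c(t)$ between $\dot c(t)$ and the direction
of $\xi$. It is nondecreasing by (F3), so it has a limit
$\theta\le\theta_\xi(0)<\pi$ at $-\infty$. Since
$\theta_{a^n\xi}(t)=\theta_\xi(t-n\ell)$, any accumulation point $\eta$ of
$(a^n\xi)$ satisfies $\theta_\eta(t)=\theta$ for all $t$. If $\theta>0$, the
triangles with vertices $c(-n),c(n),\eta$ are flat by (F3), and their
increasing union is a flat half-plane bounded by $c$. This is excluded, so
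$\theta=0$ and $\eta=c(+\infty)$.
\end{proof}

\begin{lem}\label{connect}
Suppose that $\ONF$ contains three periodic orbits, and let $p\in\ONF$ be
periodic. For all $v\in\Omega$ and $\delta>0$, there are $\delta$-links from
$v$ to $p$ and from $p$ to $v$.
\end{lem}

\begin{proof}
Lift $p$ and $v$ to $T^1X$, keeping their names. Let $a\in\Gamma$ translate
$c_p$ by a period $\ell>0$.

\medskip

We first show that \emph{the closure of every $\Gamma$-orbit in $\partial X$
contains $p^-$}. A closed geodesic carries only two periodic orbits, so $M$ has
a second closed geodesic that bounds no flat strip. Let $c$ be a lift of it,
translated by $b\in\Gamma$. The point $p^+$ is not an endpoint of $c$.
Otherwise, orient $c$ so that $d(c(t),c_p(t))$ is bounded for $t\ge0$. A
subsequence of the geodesics $t\mapsto a^{-n}c(t+n\ell)$ then converges to a
geodesic at bounded distance from $c_p$, which has the same image as $c_p$ by
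(F2). They all project onto the second closed geodesic, hence so does $c_p$, a
contradiction.

By lemma \ref{northsouth}, $b^np^+$ tends to an endpoint of $c$, so
$bp^+\ne p^+$. Every $\Gamma$-orbit thus contains a point $\xi\ne p^+$, and
$a^{-n}\xi\to p^-$ by the same lemma.

\medskip

Now fix $o\in X$, and let $D$ be the set of $\eta\in\partial X$ for which there
are $\gamma_n\in\Gamma$ with
$$\gamma_no\to v^+\qquad\hbox{and}\qquad\gamma_n^{-1}o\to\eta .$$
By (F4) these limits do not depend on $o$. The set $D$ is closed, by a diagonal
argument, and $\Gamma$-invariant, since $\gamma_n$ can be replaced by
$\gamma_n\gamma^{-1}$. As $v$ is nonwandering in $T^1M$, there are $u_n\to v$,
$t_n\to+\infty$ and $\gamma_n\in\Gamma$ with $\gamma_n^{-1}g_{t_n}u_n\to v$.
By (F4), $\gamma_no\to v^+$ and $\gamma_n^{-1}o\to v^-$. So $D$ is not empty,
and by the first step it contains $p^-$.

Let $x$ and $y$ be the base points of $v$ and $p$. We have found
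$\gamma_n\in\Gamma$ with $\gamma_ny\to v^+$ and $\gamma_n^{-1}x\to p^-$. The
length of $[x,\gamma_ny]$ tends to infinity and its initial vector tends to
$v$, while the final vector of its translate $[\gamma_n^{-1}x,y]$ tends to $p$.
For large $n$ it projects to a $\delta$-link from $v$ to $p$. To get links from
$p$ to $v$, apply this construction to $-v$ and $-p$ and reverse the segments.
\end{proof}


\subsection{From chains to generic measures}\label{conclusion}

\begin{lem}\label{chains}
Suppose that $\ONF$ contains three periodic orbits, and let $p\in\ONF$ be
periodic. Let $\mu\in\Mone(\ONF)$, $z\in\ONF$, $\eps>0$, and let $f$ be a test
function. There is a finite set $V\subset\ONF$ such that, for every $\delta>0$,
there are arbitrarily long closed $\delta$-chains with vertices in $V$,
starting at $p$ and having $z$ as a vertex, on which the average of $f$ is
within $3\eps$ of $\int f\,d\mu$.
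\end{lem}

\begin{proof}
By the theorems of Poincar\'e and Birkhoff, there is a set $G\subset\ONF$ of
full measure whose vectors are positively recurrent and on which
$f^*=\lim_{t\to+\infty}A_tf$ exists. The point
$\int f\,d\mu=\int f^*d\mu$ of $\R^m$ lies in the closed convex hull of
$f^*(G)$. So it is within $\eps$ of a convex combination
$\sum_{j=1}^r\alpha_jf^*(z_j)$ with $z_j\in G$. Put $V=\{p,z,z_1,\dots,z_r\}$.

Let $\delta>0$. Lemma \ref{connect} gives a closed $\delta$-chain with vertices
$p,z,p,z_1,p,\dots,z_r,p$. By recurrence, there are times $\tau_j$ such that
$(z_j,\tau_j)$ is a $\delta$-link from $z_j$ to itself and
$|A_{\tau_j}f(z_j)-f^*(z_j)|\le\eps$. Insert $\lfloor N\alpha_j/\tau_j\rfloor$
copies of this link at the vertex $z_j$, for each $j$. As $N\to\infty$, the
length of the resulting chain tends to infinity, and the average of $f$ on it
tends to $\sum\alpha_jA_{\tau_j}f(z_j)$, which is within $2\eps$ of
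$\int f\,d\mu$.
\end{proof}

\begin{proof}[Proof of proposition \ref{key}]
Fix $\mu\in\Mone(\ONF)$, a test function $f$, and $z\in O\cap\ONF$. Since
$\ONF$ is open in $\Omega$, for all small $\eps>0$ we have
$B(z,7\eps)\cap\Omega\subset O\cap\ONF$. Take $V$ from lemma \ref{chains}, then
$\delta$ from lemma \ref{closing}, and close one of the chains given by lemma
\ref{chains}. We get a periodic orbit whose Dirac measure $\nu$ satisfies
$|\int f\,d\nu-\int f\,d\mu|\le13\eps$. This orbit is contained in $\Omega$ and
meets $B(z,7\eps)$. So it meets $O$ and lies in the invariant set $\ONF$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We recall why the set $\mathcal E\subset\Mone(\ONF)$ of ergodic measures is a
$G_\delta$. Let $(\varphi_j)$ be a uniformly dense sequence in the space of
compactly supported continuous functions on $T^1M$. For $\nu\in\Mone(\ONF)$,
let $\varphi_j^*$ be the orthogonal projection of $\varphi_j$ on the invariant
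functions of $L^2(\nu)$. It is also the projection of each $A_t\varphi_j$, and
their limit in $L^2(\nu)$. Its variance is therefore
$\inf_{t>0}\mathrm{Var}_\nu(A_t\varphi_j)$. The measure $\nu$ is ergodic if and
only if all the $\varphi_j^*$ are constant, so
$$\mathcal E=\bigcap_{j,n\ge1}\ \bigcup_{t>0}\
\Big\{\nu:\ \int(A_t\varphi_j)^2\,d\nu-\Big(\int\varphi_j\,d\nu\Big)^2
<\frac1n\Big\}.$$
The sets in braces are open, because $A_t\varphi_j$ is bounded and continuous.

Let $(O_n)$ be the members of a countable basis of $T^1M$ that meet $\ONF$. The
set $\{\nu:\nu(O_n)>0\}$ is open, so
$\mathcal E_n=\{\nu\in\mathcal E:\nu(O_n)>0\}$ is a $G_\delta$. It is dense by
proposition \ref{key}. Since $\Mone(\ONF)$ is Polish, Baire's theorem shows
that $\bigcap_n\mathcal E_n$ is a dense $G_\delta$. This intersection is the
set of ergodic measures with full support in $\ONF$.
\end{proof}


\section{The case where $\ONF$ is not open}\label{notopen}

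Openness was used twice: to know that $\ONF$ is Polish, and to know that the
periodic orbit we constructed bounds no flat strip. To prove theorem
\ref{general}, we replace that orbit by a random one that accumulates on $p$.

Let $F_r\subset T^1M$ be the set of vectors that bound a flat strip of width
$r$. It is invariant. It is also closed: if geodesics $c_n\to c$ have parallels
at distance $r$, a subsequence of these parallels converges to a parallel of
$c$ at distance $r$. This semicontinuity of the width is well known, see for
instance \cite{Ri}. It has two consequences:

\begin{itemize}
\item[$\bullet$] the set $\ONF=\Omega\setminus\bigcup_nF_{1/n}$ is a $G_\delta$,
so $\Mone(\ONF)$ is Polish;
\item[$\bullet$] an orbit whose closure meets $\ONF$ bounds no flat strip.
\end{itemize}

The Baire argument of section \ref{conclusion} therefore proves theorem
\ref{general}, once proposition \ref{key} is replaced by the following one.

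\begin{prop}
Suppose that $\ONF$ contains three periodic orbits, and let $O\subset T^1M$ be
an open set meeting $\ONF$. The ergodic measures $\nu\in\Mone(\ONF)$ with
$\nu(O)>0$ are dense in $\Mone(\ONF)$.
\end{prop}

\begin{proof}
Fix $\mu\in\Mone(\ONF)$, a test function $f$, a periodic vector $p\in\ONF$,
a vector $z\in O\cap\ONF$, and $0<\eps<1/4$ with $B(z,7\eps)\subset O$. Take $V$
from lemma \ref{chains} and $\delta\le\eps$ satisfying (\ref{cones}). Decrease
$\delta$ so that distinct lifts of a vector of $V$ are more than $2\delta$
apart. The lift of a sequence of links is then determined by the lift of one
vertex.

Let $P$ be the link $(p,\tau)$ from $p$ to itself, where $\tau\ge1/\delta$ is a
multiple of the period. Let $L$ be a chain given by lemma \ref{chains}, so long
that the average of $f$ on the concatenation $LP$ is within $4\eps$ of
$\int f\,d\mu$. Let $\Sigma\subset\{L,P\}^\Z$ be the set of sequences that
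contain arbitrarily long runs of $P$. It is invariant under the shift $\sigma$,
and has full measure for the Bernoulli measure $\beta$ with weights
$(\frac12,\frac12)$.

\medskip

For $\omega\in\Sigma$, concatenate the $\omega_n$ into a two-sided sequence of
links, and lift it so that $\omega_0$ starts at a fixed lift
$\tilde v_0=\tilde p$ of $p$. As in lemma \ref{closing}, we get balls
$B_i=B(x_i,\eps)$, $i\in\Z$, satisfying (\ref{meets}). By the same argument, a
shortest polygon $y_{-n},\dots,y_n$ with $y_i\in B_i$ is a segment. Letting
$n\to\infty$ along a subsequence, we obtain a geodesic $c_\omega$ that passes
through all the $B_i$ in order.

A run of $2n$ letters $P$ gives a $\Gamma$-translate of $c_\omega$ that passes
within $\eps$ of the points $c_{\tilde p}(i\tau)$, $|i|\le n$, in order. A
subsequence of these translates converges to a geodesic with the same endpoints
as $c_{\tilde p}$, hence with the same image by (F2). So the orbit defined by
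$c_\omega$ in $T^1M$ has $p$ in its closure, and $c_\omega$ bounds no flat
strip. Any geodesic passing through all the $B_i$ in order has endpoints
$\lim_{i\to\pm\infty}x_i$. By (F2) again, $c_\omega$ is the only one, up to a
shift of time.

\medskip

From now on, let $y_i\in B_i$ be the point of $c_\omega$ nearest to $x_i$. Let
$w(\omega)\in T^1M$ be the projection of the tangent vector at $y_0$, and let
$\rho(\omega)=d(y_0,y_k)$, where $k$ is the number of links of $\omega_0$. The
uniqueness of $c_\omega$ and the compactness of the balls show that $w$ and
$\rho$ are continuous on $\Sigma$, and that
$$w(\sigma\omega)=g_{\rho(\omega)}w(\omega).$$
Moreover $\rho$ is bounded above and away from zero. The map
$(\omega,s)\mapsto g_sw(\omega)$ thus sends the suspension of
$(\Sigma,\sigma,\beta)$ with roof $\rho$, which is an ergodic flow, to the
geodesic flow. The image probability measure $\nu$, given by
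$$\int\varphi\,d\nu=\frac{1}{\int\rho\,d\beta}
\int_\Sigma\int_0^{\rho(\omega)}\varphi(g_sw(\omega))\,ds\,d\beta(\omega),$$
is invariant and ergodic. It is carried by vectors that bound no flat strip,
and by $\Omega$ because of Poincar\'e recurrence. So $\nu\in\Mone(\ONF)$.

The estimates (\ref{estimates}) only used $y_i\in B_i$, so they hold for every
link. When $\omega_0=L$, the orbit of $w(\omega)$ meets
$B(z,7\eps)\subset O$ during $[0,\rho(\omega)]$, whence $\nu(O)>0$. Finally,
sum (\ref{estimates}) over the links of $\omega_0$ and integrate with respect
to $\beta$. As in lemma \ref{closing}, $\int f\,d\nu$ is within $10\eps$ of the
average of $f$ on $LP$, and so within $14\eps$ of $\int f\,d\mu$.
\end{proof}


\end{document}
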